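\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\nh}{\hat{\mathbf{n}}}
\newcommand{\Drot}{D_{\mathrm{rot}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{Frustrated Brownian Particles on the Sphere:\\
Dimension Reduction and the Rotational Diffusion Coefficient from First Principles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ Brownian particles on $S^2$ with quenched Gaussian couplings and a
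pair potential linear in geodesic distance. The Frustrated Fields (F2) theory
describes their slow dynamics by a sigma model on $\RP$. It assumes a ring-shaped
density and a Born-Oppenheimer separation, and fits the rotational diffusion
coefficient $\Drot$ to simulations. We derive the sigma model from the particle
dynamics and compute its constant: a thin round ring has $\Drot=2T/(\gamma N)$ for
every rotation-invariant potential. The error is controlled by static moments of
the density, uniformly in time, in $N$ and in the couplings, and no spectral gap is
needed. We also prove that dimension reduction occurs. At low temperature,
uniformly in large $N$, the equilibrium density concentrates on a great circle, and
in fact on at most two antipodal pairs of points. In this phase the orientation time is of
order $N$, with explicit upper and lower bounds and no assumption on the density.
\end{abstract}

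\tableofcontents

%==========================================================
\section{Introduction}
%==========================================================

A finite system that orders in the presence of a continuous symmetry does not keep
its orientation. Thermal noise turns the ordered pattern, and this motion can be
much slower than that of the individual particles. In a glassy system both the
order and its motion are hard to analyze, because the ordered state is not known
explicitly and its internal relaxation need not be fast. We ask whether they can
nevertheless be derived for frustrated Brownian particles on the sphere.

Halperin \cite{halperin} constructed a large-$N$ field theory for these particles,
the F2 model. Simulations show that the particles gather near a great circle whose
normal $\hat{\mathbf n}(t)$ wanders slowly. The main low-energy result of
\cite{halperin} is that $\nh$ follows the nonlinear sigma model (NLSM) on $\RP$ in
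$(0+1)$ dimensions, that is, Brownian motion of a director. That result takes four
inputs: the existence of the ring, a gap for the remaining density modes, a
Markovian approximation, and a fitted value of $\Drot$. The computation of $\Drot$
is left open there. So is its dependence on $N$, for which the data give a
finite-range fit $N^{-1.69}$.

We work with the particle dynamics at fixed disorder and obtain three results.

First, dimension reduction is a property of the low-temperature equilibrium state
(Theorem~\ref{thm:collapse}). Nearly all particles lie near at most two antipodal
pairs of points, and hence near a great circle. It follows that an azimuthally
uniform ring is not the equilibrium state at the lowest temperatures.

Second, the gap and the Markovian approximation are unnecessary, and $\Drot$ can be
computed (Theorems~\ref{thm:nlsm} and~\ref{thm:bounds}). For a thin round ring,
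\begin{equation}\label{eq:main}
\Drot=\frac{2T}{\gamma N},
\end{equation}
where $T$ is the temperature and $\gamma$ the friction coefficient. At finite width
we obtain upper and lower bounds. For the profile measured in \cite{halperin} they
differ by $3\%$.

Third, these two results combine to describe the frustrated model with no ansatz
for the density (Theorem~\ref{thm:full}). In particular, the scaling exponent of
the orientational relaxation rate at low temperature is exactly $-1$.

The static argument begins with the random-hyperplane formula of Goemans and
Williamson \cite{gw}. Steinerberger \cite{steinerberger} used it to relate the
geodesic-distance energy on a circle to the maximum cut of a graph. We combine it
with an estimate for three replicas of the Sherrington-Kirkpatrick (SK) model.
Franz, Parisi and Virasoro \cite{fpv} predicted, near the critical temperature,
that non-ultrametric triples have an extensive cost. We need a zero-temperature
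statement of this kind for an extreme family of triples, and derive it from
Panchenko's formula for vector spin glasses \cite{panchenko}.

On the dynamical side, Bertini, Giacomin and Poquet \cite{bgp} proved that the phase
of mean-field plane rotators is Brownian on the time scale $N$. Their model has no
disorder, and they use the stability of an explicit stationary profile. Bounding a
diffusion constant between a rigid-body value and a short-time value is a classical
idea in polymer physics \cite{fixman}, and Zane and Lucas \cite{zane} recently gave
bounds of this type for a $U(1)$ phase. The separation of rotations from shape
changes is reviewed in \cite{littlejohn}. Here these ideas give control of the
full time dependence, uniformly in the interaction.

\paragraph{Outline.}
Section~\ref{sec:model} reviews the model. Section~\ref{sec:static} proves
dimension reduction, and Section~\ref{sec:dynamic} derives the orientation
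dynamics. Section~\ref{sec:compare} compares the formulas with the data published
in \cite{halperin}. Section~\ref{sec:discussion} discusses their scope and open
questions, and Section~\ref{sec:summary} summarizes.
Appendix~\ref{app:replica} proves the three-replica estimate.

%==========================================================
\section{Review: Frustrated Brownian Particles on the Sphere}
\label{sec:model}
%==========================================================

\subsection{The model}

A configuration is $x=(x_1,\dots,x_N)\in(S^2)^N$, with $N\ge4$. Its energy is
\begin{equation}\label{eq:U}
U(x)=\sum_{n<m}\phi_{nm}\,d(x_n,x_m),
\end{equation}
where $d$ is the geodesic distance and the $\phi_{nm}$ are independent centered
Gaussian variables of variance $J^2/N$. We choose units with $J=1$. The phrase
\emph{with high probability} refers to the couplings, as $N\to\infty$.

In physical time, the overdamped Langevin dynamics has generator
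\[
-\cA=D\nabla^2-\gamma^{-1}\nabla U\cdot\nabla,\qquad D=T/\gamma .
\]
We consider the stationary process. Averages over its invariant Gibbs measure,
proportional to $e^{-U/T}dx$, are written $\av{\cdot}$. They are always taken at
fixed couplings. The operator $\cA$ is self-adjoint and nonnegative, with
quadratic form
\begin{equation}\label{eq:form}
\cE(f,h)=D\av{\nabla f\cdot\nabla h},\qquad \cE(f)=\cE(f,f).
\end{equation}
We put $P_t=e^{-t\cA}$, so that $\av{f(0)h(t)}=\av{fP_th}$.

\paragraph{Basins.}
To include metastable states, we allow the system to be confined by reflecting
walls to a \emph{basin} $\Omega$. This may be any nonempty open set of
configurations that is invariant under $\mathrm{SO}(3)$. The Gibbs measure is then
restricted to $\Omega$, and $\cA$ is defined by the form \eqref{eq:form} on the
Sobolev space $H^1(\Omega)$. The unconstrained dynamics is the case
$\Omega=(S^2)^N$.

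\subsection{Shape and orientation}
\label{sec:shape}

As in \cite{halperin}, the orientation is read from the tensor
\[
M=\frac1N\sum_n x_nx_n^{T}.
\]
Its eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$ sum to one, and its
eigenvectors are $e_1,e_2,e_3$. A configuration lies on a great circle exactly when
$\lambda_3=0$. A uniform ring of zero width has eigenvalues
$(\frac12,\frac12,0)$, and an antipodal pair of clusters has $(1,0,0)$.
Differentiating $x_nx_n^T$ along the two tangent directions gives
\begin{equation}\label{eq:gradM}
N\sum_{i,j}|\nabla M_{ij}|^2=4,\qquad\text{and hence}\qquad N|\nabla\lambda_a|^2\le4 .
\end{equation}

The configurations with a repeated eigenvalue have codimension at least two.
Indeed, matrices with a repeated eigenvalue have codimension two among symmetric
matrices of trace one. The map $x\mapsto M$ is a submersion onto that space unless
all $x_n$ are eigenvectors of one nonzero traceless symmetric matrix, and these
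exceptional configurations have dimension at most $N+2\le2N-2$. A Brownian motion
with bounded drift does not hit a set of codimension two. Therefore the
eigenvectors can be followed continuously along the unconstrained dynamics.

%==========================================================
\section{Dimension Reduction at Low Temperature}
\label{sec:static}
%==========================================================

Let $0<\eta<1$. Call a configuration \emph{$\eta$-collapsed} if there are
$a,b\in S^2$, possibly equal, such that all but at most $\eta N$ particles lie
within distance $\eta$ of $\{\pm a,\pm b\}$. These points lie on a great circle.
Testing $M$ on its normal gives $\lambda_3\le\eta+\eta^2$.

\begin{theorem}\label{thm:collapse}
For every $\eta$ there are $c>0$ and $T_0>0$, independent of $N$, such that the
following hold with high probability.
\begin{enumerate}
\item[(a)] Every configuration with $U\le\min U+cN$ is $\eta$-collapsed.
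\item[(b)] For every $T\le T_0$, the $\eta$-collapsed configurations have Gibbs
probability at least $1-e^{-N}$.
\end{enumerate}
\end{theorem}

Using unscaled couplings of variance one amounts to replacing $T$ by $T/\sqrt N$ in
the Gibbs measure. For such couplings, part (b) therefore holds at every fixed
temperature as $N\to\infty$.

\subsection{The energy as an average of Ising energies}

A vector $g\in S^2$ assigns an Ising spin $\sigma^g_n=\sgn(g\cdot x_n)$ to each
particle. For uniformly distributed $g$, two particles receive opposite spins with
probability $d(x_n,x_m)/\pi$ \cite{gw}. Let
\[
H(\sigma)=\sum_{n<m}\phi_{nm}\sigma_n\sigma_m,\qquad
H_*=H(\sigma^*)=\max_{\sigma\in\{\pm1\}^N}H(\sigma).
\]
With $dg$ the uniform probability measure on $S^2$, we obtain
\begin{equation}\label{eq:crofton}
U(x)-U_0=\frac\pi2\int\big[H_*-H(\sigma^g)\big]\,dg ,
\end{equation}
where $U_0=\frac\pi2(\sum_{n<m}\phi_{nm}-H_*)$. The right side is nonnegative and
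vanishes for $x_n=\sigma_n^*e$, with $e$ any unit vector. Thus $U_0=\min U$.
A configuration has low energy only if most of its hemispheres define near-ground
states of the SK Hamiltonian $H$.

\paragraph{Triples of Ising configurations.}
Let
\[
\tau_1=(1,-1,-1),\quad\tau_2=(-1,1,-1),\quad\tau_3=(-1,-1,1),\quad\tau_4=(1,1,1).
\]
Given $\sigma^1,\sigma^2,\sigma^3\in\{\pm1\}^N$, site $n$ belongs to
\emph{class $k$} if $(\sigma_n^1,\sigma_n^2,\sigma_n^3)=\pm\tau_k$. One class is
empty exactly when, up to global spin flips, $\sigma^2$ lies on a shortest Hamming
path from $\sigma^1$ to $\sigma^3$. Appendix~\ref{app:replica} shows that
macroscopically distinct triples of this kind have an extensive energy cost.

\begin{proposition}\label{prop:triple}
For every $\delta>0$ there is $c_\delta>0$ such that, with high probability, every
triple with one empty class and at least $\delta N$ sites in each of the other
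three satisfies
\[
\sum_{i=1}^3\big[H_*-H(\sigma^i)\big]\ge c_\delta N .
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:collapse}}

\paragraph{Three directions can be separated by coplanar cuts.}
Let $a_1,a_2,a_3$ represent points of $\RP$ at mutual distance at least $\eta/2$.
Choose a vector $v$ outside the three planes spanned by pairs of them. The
projections of the $a_k$ on $v^\perp$ span three different lines. As $g$ turns in
$v^\perp$, the three signs $\sgn(g\cdot a_k)$ therefore change one at a time. After
relabeling the $a_k$ and changing their signs, we find unit vectors
$g_1,g_2,g_3\in v^\perp$ for which the patterns $(\sgn g_i\cdot a_k)_{i=1,2,3}$ are
\[
(+,-,-),\qquad(+,+,-),\qquad(+,+,+)\qquad\text{for }k=1,2,3.
\]
They belong to three different classes. The same $g_i$ work for nearby $a_k$. By
compactness, there is $r=r(\eta)\in(0,\eta/2)$ such that for every separated triple
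the $g_i$ can be chosen with $|g_i\cdot a_k|>2r$ for all $i,k$.

Coplanar vectors satisfy a relation $\sum_ic_ig_i=0$ with $(c_1,c_2,c_3)\ne0$. No
point off the three circles $g_i^\perp$ can then have a sign pattern $\pm\tau$ with
$c_i\tau_i\ge0$ for all $i$. So the fourth class does not occur.

\paragraph{The energy cost.}
Cover $\RP$ by $n_r$ balls of radius $r$ and put $\delta=\eta/n_r$. Call a ball
heavy if it contains at least $\delta N$ of the points $\pm x_n$. The other balls
contain at most $\eta N$ particles in total.

Suppose that $x$ is not $\eta$-collapsed. Then a maximal $\eta/2$-separated set of
centers of heavy balls has at least three elements, since every heavy ball lies
within distance $\eta$ of that set. Take three of them as $a_1,a_2,a_3$, and choose
the $g_i$ as above. For almost every rotation $R$ of angle at most $r$, the triple
$(\sigma^{Rg_1},\sigma^{Rg_2},\sigma^{Rg_3})$ satisfies the hypothesis of
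Proposition~\ref{prop:triple}. These rotations have Haar probability $v_r>0$. Each
$Rg_i$ is uniform on $S^2$ when $R$ is Haar distributed, so \eqref{eq:crofton} gives
\[
U(x)-U_0=\frac\pi6\int\sum_{i=1}^3\big[H_*-H(\sigma^{Rg_i})\big]\,dR
\ge\frac\pi6\,v_rc_\delta N .
\]
This proves (a), with any $c<\pi v_rc_\delta/6$.

\paragraph{The entropy bound.}
Each $H(\sigma)$ is Gaussian with variance less than $N/2$. By a union bound,
$\max|H|\le N$ with high probability. Let $T\le1$, and consider configurations with
each $x_n$ within distance $T$ of $\sigma_n^*e$. They have normalized volume
$\sin^{2N}(T/2)\ge(T/\pi)^{2N}$. For them $\sigma^g=\pm\sigma^*$ unless
$|g\cdot e|\le\sin T$, so \eqref{eq:crofton} gives $U-U_0\le\pi NT$. Keeping only
these configurations in the partition function, we find
\begin{equation}\label{eq:entropy}
\av{e^{(U-U_0)/T}}\le e^{N\Lambda},\qquad\Lambda=\pi+2\log(\pi/T).
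\end{equation}
The Gibbs probability of $U>U_0+cN$ is thus at most $e^{N(\Lambda-c/T)}$. This is at
most $e^{-N}$ for all sufficiently small $T$, which proves (b). \qed

%==========================================================
\section{Low-Energy Dynamics on the Sphere}
\label{sec:dynamic}
%==========================================================

In Sections~\ref{sec:ward}--\ref{sec:finite}, $U$ is any Lipschitz function
invariant under simultaneous rotation of all particles. We return to the potential
\eqref{eq:U} in Section~\ref{sec:full}.

\subsection{Rigid rotations and angular momentum sectors}
\label{sec:ward}

A rigid rotation with angular velocity $v\in\R^3$ is the vector field
$V_v=(v\times x_n)_{n\le N}$. It acts on functions by $L_vf=V_v\cdot\nabla f$. We
write $V_i$ and $L_i$ for the three laboratory axes. Let $\cH_\ell$ be the
eigenspace of $-\sum_iL_i^2$ with eigenvalue $\ell(\ell+1)$.

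Rotations preserve both the Gibbs measure and the form \eqref{eq:form}. Hence $\cA$
preserves each $\cH_\ell$. Moreover, integration by parts along a rotation
produces neither a force term nor a boundary term:
\begin{equation}\label{eq:ward}
\sum_i\av{L_if\,L_ih}=\ell(\ell+1)\av{fh},\qquad f\in\cH_\ell,\ h\in H^1(\Omega).
\end{equation}
This identity expresses the zero-torque property noted in \cite{halperin}.

Since $V_v\cdot V_w=N\,v\cdot(1-M)w$, the three fields $V_{e_a}$ are orthogonal, with
squared lengths $N(1-\lambda_a)$. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
N|\nabla f|^2\ \ge\ \sum_{a=1}^3\frac{(L_{e_a}f)^2}{1-\lambda_a}\ \ge\ \sum_i(L_if)^2 .
\end{equation}
Together with \eqref{eq:ward}, this shows that
\begin{equation}\label{eq:sector}
\cA\ge\ell(\ell+1)\,D/N\qquad\text{on }\cH_\ell .
\end{equation}
Thus $\cA$ is invertible on every sector with $\ell\ge1$, however slowly the
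rotation-invariant observables relax.

\subsection{The $\RP$ sigma model}

We treat two shapes together. Each has a director $\nh$, a defect $\xi(x)$ that
measures the deviation from the ideal shape, and a numerical factor $\alpha$:
\begin{center}
\begin{tabular}{l|c|c|c}
Shape & $\nh$ & $\xi$ & $\alpha$\\ \hline
Ring & $\pm e_3$ & $\lambda_3+(\lambda_1-\lambda_2)^2$ & $2$\\
Antipodal pair & $\pm e_1$ & $1-\lambda_1$ & $1$
\end{tabular}
\end{center}
For a narrow, azimuthally uniform ring, $\xi$ is approximately the squared angular
width.

\begin{theorem}\label{thm:nlsm}
For either shape, put $\epsilon=\av{\xi}$ and $\Drot=\alpha D/N$. For every real
spherical harmonic $Y$ of even degree $\ell$,
\begin{equation}\label{eq:nlsm}
\sup_{t\ge0}\Big\langle\Big(P_t[Y(\nh)]-e^{-\ell(\ell+1)\Drot t}\,Y(\nh)\Big)^2\Big\rangle
\le C_Y\,\epsilon .
\end{equation}
The constant depends only on $Y$, and not on $N$, $T$, $U$ or the basin.

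Let $B(t)$ be the stationary Brownian motion on $\RP$ with generator
$\Drot\nabla^2$. For even polynomials $Y_0,\dots,Y_k$ on $S^2$, the expectations of
$\prod_jY_j(\nh(t_j))$ and $\prod_jY_j(B(t_j))$ differ by at most
$C\sqrt\epsilon$, for all times $t_0\le\dots\le t_k$. Here $C$ depends only on the
polynomials.
\end{theorem}

\begin{proof}
We may take $\ell\ge2$. Write $\Gamma=\ell(\ell+1)\Drot$.

\emph{The gradient of the director is nearly a rigid rotation.}
Let $\lambda$ be the eigenvalue of $\nh$, and let $e_a$ be another eigenvector. Put
$u_n=\nh\cdot x_n$ and $y_n=e_a\cdot x_n$, and let $\Pi_n$ project on the tangent
plane at $x_n$. First-order perturbation theory gives
\begin{equation}\label{eq:pert}
\big(e_a\cdot\nabla\nh\big)_n=\frac{\Pi_n(y_n\nh+u_ne_a)}{N(\lambda-\lambda_a)} .
\end{equation}
The rotation that turns $\nh$ toward $e_a$ is
$(V_{\nh\times e_a})_n=u_ne_a-y_n\nh$. Consequently
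\[
N|\lambda-\lambda_a|\,\big(e_a\cdot\nabla\nh\big)_n-(V_{\nh\times e_a})_n=
\begin{cases}
-2u_n\Pi_ne_a&\text{for the ring},\\
\phantom{-}2y_n\Pi_n\nh&\text{for the pair}.
\end{cases}
\]
We have $\sum_nu_n^2=N\lambda_3$ in the first case and $\sum_ny_n^2=N\lambda_a$ in
the second. In both, the right side is a vector of length at most $2\sqrt{N\xi}$.

On the set $\xi\le1/100$ the gap $|\lambda-\lambda_a|$ exceeds $0.4$, and
$|\lambda-\lambda_a|^{-1}=\alpha+O(\sqrt\xi)$. For $f=Y(\nh)$ we have
$L_vf=v\cdot(\nh\times\nabla Y)$, so that
$\sum_i(L_if)V_i=V_{\nh\times\nabla Y}$. Since $|V_v|\le\sqrt N|v|$, on this set
\[
N\nabla f=\alpha\sum_i(L_if)V_i+O\big(\sqrt{N\xi}\big).
\]

\emph{An approximate eigenvalue equation.}
Let $\chi\in[0,1]$ be a fixed Lipschitz function of $\xi$ that equals one for
$\xi\le1/200$ and zero for $\xi\ge1/100$. Put $\tilde f=\chi f$. Then
$\tilde f\in\cH_\ell$ and $\av{(\tilde f-f)^2}\le C\epsilon$. By \eqref{eq:gradM},
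$N|\nabla\chi|^2\le C\xi$, because $\nabla\chi$ vanishes for $\xi<1/200$. Hence
\[
N\nabla\tilde f=\alpha\sum_i(L_i\tilde f)V_i+\rho,\qquad|\rho|^2\le CN\xi,
\]
almost everywhere. Insert this in \eqref{eq:form}, and use \eqref{eq:ward} and the
Cauchy-Schwarz inequality. For every $h\in H^1(\Omega)$,
\begin{equation}\label{eq:weak}
\big|\cE(\tilde f,h)-\Gamma\av{\tilde fh}\big|
=\frac DN\big|\av{\rho\cdot\nabla h}\big|\le\sqrt{C\epsilon\,\Gamma\,\cE(h)} .
\end{equation}

\emph{The time dependence.}
By \eqref{eq:sector} we may take $h=(1-\Gamma\cA^{-1})\tilde f$. Let $\nu$ be the
spectral measure of $\cA$ for the vector $\tilde f$. Then both $\cE(h)$ and the left
side of \eqref{eq:weak} equal $\int(\omega-\Gamma)^2\omega^{-1}d\nu(\omega)$.
Therefore
\[
\int\frac{(\omega-\Gamma)^2}{\omega\Gamma}\,d\nu(\omega)\le C\epsilon .
\]
For every $t\ge0$,
\[
|e^{-\omega t}-e^{-\Gamma t}|\le|\log(\omega/\Gamma)|
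\le|\omega-\Gamma|/\sqrt{\omega\Gamma}.
\]
This proves \eqref{eq:nlsm} for $\tilde f$. It follows for $f$ because $P_t$ is a
contraction.

For the multi-time statement, apply the Markov property of the particle system at
time $t_{k-1}$. By \eqref{eq:nlsm}, the last factor can be replaced by
$(e^{(t_k-t_{k-1})\Drot\nabla^2}Y_k)(\nh(t_{k-1}))$ with error $O(\sqrt\epsilon)$.
Its product with $Y_{k-1}$ is an even polynomial whose degree and coefficients are
bounded independently of the times. We iterate until only $t_0$ remains. At that
time $\nh$ is uniformly distributed, by symmetry.
\end{proof}

As $\epsilon\to0$, all finite-dimensional distributions of $\nh$ thus become those
of the $\RP$ NLSM, with stiffness $1/(2\Drot)=\gamma N/(4T)$ for a ring. The absence
of drift and of memory is part of the conclusion.

\subsection{Rings of finite width and arbitrary azimuthal profile}
\label{sec:finite}

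The quantity fitted in \cite{halperin} is the signed autocorrelation
$q(t)=\av{\nh(0)\cdot\nh(t)}$, where $\nh=e_3$ is followed continuously. Take a
basin $\Omega\subset\{\lambda_2>\lambda_3\}$. By Section~\ref{sec:shape}, the
largest such basin gives the unconstrained dynamics. We work on the double cover
$\{(x,\nh):x\in\Omega,\ \nh=\pm e_3\}$, where $q(t)=\av{\nh\cdot P_t\nh}$ and
Section~\ref{sec:ward} applies unchanged. Define
\begin{equation}\label{eq:Ddef}
\Drot=\Big(2\int_0^\infty q(t)\,dt\Big)^{-1}.
\end{equation}
This agrees with the usual definition when $q(t)=e^{-2\Drot t}$. Let
$\mu_a=N^{-1}\sum_n(e_a\cdot x_n)^2(e_3\cdot x_n)^2$, which is at most $\lambda_3$,
and put
\[
w_-=\sum_{a=1,2}\frac1{1-\lambda_a},\qquad
w_+=\sum_{a=1,2}\frac{\lambda_a+\lambda_3-4\mu_a}{(\lambda_a-\lambda_3)^2},
\]
\[
D_-=\frac{D}{2N\av{1/w_-}},\qquad D_+=\frac{D\av{w_+}}{2N}.
\]

\begin{theorem}\label{thm:bounds}
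For every $N$, $T$, $U$ and every such basin, $D_-\le\Drot\le D_+$. If $D_+$ is
finite, then for all $t\ge0$,
\begin{equation}\label{eq:expo}
0\le q(t)-e^{-2D_+t}\le\frac4{e^2}\log\frac{D_+}{D_-}.
\end{equation}
\end{theorem}

\begin{proof}
Write $q(t)=\int e^{-\omega t}d\nu(\omega)$, where $\nu$ is a probability measure.
In \eqref{eq:pert} we have $|\Pi_n(y_n\nh+u_ne_a)|^2=y_n^2+u_n^2-4y_n^2u_n^2$. Hence
$N|\nabla\nh|^2=w_+$ and $\int\omega\,d\nu=2D_+$. Jensen's inequality gives
$q(t)\ge e^{-2D_+t}$ and $\Drot\le D_+$.

The components of $\nh$ lie in $\cH_1$, so $h=\cA^{-1}\nh$ exists. Since $\cA$
commutes with rotations, $h$ transforms as a vector, that is, $L_vh=v\times h$. For
$a=1,2$ we have $|e_a\times h|^2\ge(h\cdot\nh)^2$. Thus \eqref{eq:bessel} gives
$N|\nabla h|^2\ge w_-(h\cdot\nh)^2$, and
\[
\int_0^\infty q\,dt=\int\frac{d\nu}\omega=2\av{h\cdot\nh}-\cE(h)
\le\Big\langle2\,h\cdot\nh-\frac{Dw_-}N(h\cdot\nh)^2\Big\rangle
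\le\frac ND\Big\langle\frac1{w_-}\Big\rangle=\frac1{2D_-}.
\]

Finally, $\omega\mapsto e^{-\omega t}+4e^{-2}\log\omega$ is concave, because
$(\omega t)^2e^{-\omega t}\le4e^{-2}$. Apply Jensen's inequality to this function,
and use $-\int\log\omega\,d\nu\le\log\int\omega^{-1}d\nu\le-\log(2D_-)$. This gives
the upper bound in \eqref{eq:expo}.
\end{proof}

\paragraph{Consequences.}
For a fixed shape with $\lambda_3\to0$, both $w_\pm$ tend to
$1/(\lambda_1\lambda_2)$. The bounds then meet, $q$ is a single exponential, and
\begin{equation}\label{eq:planar}
\Drot=\frac{T}{2\gamma N\lambda_1\lambda_2}.
\end{equation}
This reduces to \eqref{eq:main} for a round ring. For any shape,
$1/w_-\le(1+\lambda_3)/4$. Therefore, for every potential and temperature,
\begin{equation}\label{eq:lower}
\Drot\ge\frac{2T}{\gamma N(1+\av{\lambda_3})}\ge\frac{3T}{2\gamma N}.
\end{equation}

\paragraph{A weighted version.}
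Let $\chi\in[0,1]$ be an invariant Lipschitz function, not identically zero, with
$\lambda_2-\lambda_3$ bounded below on its support. The same proof applies to the
normalized autocorrelation of $\chi\nh$, now with
\begin{equation}\label{eq:weighted}
D_-=\frac{D\av{\chi^2}}{2N\av{\chi^2/w_-}},\qquad
D_+=\frac{D\av{\chi^2w_++N|\nabla\chi|^2}}{2N\av{\chi^2}} .
\end{equation}

\subsection{The frustrated model without a ring ansatz}
\label{sec:full}

We now take the potential \eqref{eq:U} and the unconstrained dynamics. The nematic
tensor $Q=M-\frac13I$ describes the orientation of any shape. We put
\[
C_Q(t)=\frac{\av{\tr Q(0)Q(t)}}{\av{\tr Q^2}},\qquad
S=1-\av{\tr M^2}=\frac1{N^2}\sum_{n,m}\av{\sin^2d(x_n,x_m)} .
\]
The sigma model predicts $C_Q(t)=e^{-6\Drot t}$.

An exact rate requires that the Gibbs measure not be spread over different shapes.
We use the standard device of a generic infinitesimal field, and set
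\[
U_\theta=U-\theta\,T\sqrt N\,\tr M^2,\qquad0\le\theta\le1 .
\]
The added term is a rotation-invariant pair potential. It changes the force on each
particle by $O(T/\sqrt N)$, and it is used only in part (b) below.

\begin{theorem}\label{thm:full}
\leavevmode
\begin{enumerate}
\item[(a)] There is $T_1>0$ such that, with high probability, for all $T\le T_1$
and $t\ge0$,
\[
e^{-25Dt/N}\le C_Q(t)\le e^{-6Dt/N}.
\]
\item[(b)] For every $\eta\in(0,1)$ there is $T_2>0$ with the following property.
With high probability, for each $T\le T_2$ and all $\theta$ outside a set of length
at most $N^{-1/4}$, the dynamics with potential $U_\theta$ obeys one of two laws.
If $S\le\eta$, Theorem~\ref{thm:nlsm} holds for the antipodal pair, with
$\epsilon\le\eta$ and $\Drot=T/(\gamma N)$. If $S>\eta$, the normal to the great
circle satisfies
\[
\sup_{t\ge0}\Big|q(t)-\exp\Big(-\frac{2Tt}{\gamma NS}\Big)\Big|\le\eta .
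\]
\item[(c)] Suppose that $T=T_N\to0$ with $N^{3/2}T\log(1/T)\to0$. Then, for the
potential $U$, Theorem~\ref{thm:nlsm} holds for the antipodal pair with
$\epsilon\to0$ in probability. The director converges to the $\RP$ NLSM with
$\Drot=T/(\gamma N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The entries of $Q$ lie in $\cH_2$, so \eqref{eq:sector} gives the upper bound.
By \eqref{eq:gradM} and Jensen's inequality for the spectral measure,
\[
C_Q(t)\ge\exp\Big(-\frac{4Dt}{N\av{\tr Q^2}}\Big).
\]
Now $\tr Q^2\ge\frac12(1-\lambda_3)^2-\frac13\ge\frac16-\lambda_3$. By
Theorem~\ref{thm:collapse} we can choose $T_1$ so that $\av{\lambda_3}\le1/150$.
Then $\av{\tr Q^2}\ge4/25$.

(b) Let $s=1-\tr M^2$, so that $S=\av s$. Since $\tr M^2\le\lambda_1$, we have
$\av{1-\lambda_1}\le S$. This settles the case $S\le\eta$.

The perturbation changes Gibbs probabilities by a factor of at most $e^{\sqrt N}$.
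By Theorem~\ref{thm:collapse}, $\av{\lambda_3}$ is still as small as we wish for
small $T$ and large $N$. Also $dS/d\theta=-\sqrt N\av{(s-S)^2}$ and $0\le S\le1$.
Hence $\av{(s-S)^2}\le N^{-1/4}$ outside a set of $\theta$ of length at most
$N^{-1/4}$.

Fix such a $\theta$ with $S>\eta$, and let $0<\zeta\le\eta/100$. Let $\chi$ be the
function of $\lambda_3+|s-S|$ that equals one below $\zeta$, equals zero above
$2\zeta$, and is linear in between. We have
$s=2\lambda_1\lambda_2+2\lambda_3(1-\lambda_3)$. On the support of $\chi$ this gives
$\lambda_2\ge\eta/4$ and
\[
w_\pm=\frac2S\big(1+O(\zeta/\eta)\big).
\]
By Markov's inequality, the event $\chi<1$ has Gibbs probability at most
$p=(\av{\lambda_3}+N^{-1/8})/\zeta$. By \eqref{eq:gradM},
$N\av{|\nabla\chi|^2}\le Cp/\zeta^2$. For small $p$, both constants in
\eqref{eq:weighted} are therefore
\[
D_\pm=\frac D{NS}\Big(1+O(\zeta/\eta)+O(p/\zeta^2)\Big).
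\]
The normalized autocorrelation of $\chi\nh$ differs from $q(t)$ by $O(p)$, uniformly
in $t$. Choose first $\zeta$ small, and then $T_2$ small and $N$ large. The claim
follows from \eqref{eq:expo}.

(c) We use the idea of the isolation lemma \cite{mvv}. For $n\ne m$ let
\[
G_{nm}=\Big|\max_{\sigma_n\sigma_m=1}H-\max_{\sigma_n\sigma_m=-1}H\Big| .
\]
The difference inside is $2\phi_{nm}$ plus a function of the other couplings. So
$G_{nm}\le y$ has probability at most $y\sqrt N$. The integrand in
\eqref{eq:crofton} is at least $G_{nm}$ whenever
$\sigma^g_n\sigma^g_m\ne\sigma^*_n\sigma^*_m$. Hence
\[
U-U_0\ge\tfrac12G_{nm}\,d(\sigma_n^*x_n,\sigma_m^*x_m)
\ge\tfrac12G_{nm}\sin^2d(x_n,x_m).
\]
By \eqref{eq:entropy} and Jensen's inequality, $\av{U-U_0}\le NT\Lambda$. Thus $S$
is at most $2NT\Lambda/y$ plus the fraction of pairs with $G_{nm}\le y$. Choosing
$NT\Lambda\ll y\ll N^{-1/2}$ gives $\epsilon\le S\to0$ in probability.
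\end{proof}

%==========================================================
\section{Comparison with Published Particle Simulations}
\label{sec:compare}
%==========================================================

We have run no simulations. All measured values in this section are quoted from
\cite{halperin}, where $T=0.4$ and $\gamma=1$.

\paragraph{The value of $\Drot$.}
At $N=400$ the reported profile is an azimuthally uniform Gaussian band of width
$0.084$ radians. Treating this as a fixed shape gives $\lambda_3\approx0.0070$,
$\lambda_1=\lambda_2\approx0.4965$ and $\mu_1=\mu_2\approx0.0034$.
Theorem~\ref{thm:bounds} then yields
\[
1.98\times10^{-3}\le\Drot\le2.05\times10^{-3},
\]
and $q(t)$ differs from a single exponential by less than $0.02$ at all times. No
dynamical measurement enters these numbers.

The ten reported realizations have median $2.1\times10^{-3}$ and mean
$(2.9\pm2.0)\times10^{-3}$, consistent with this range. The fit to a pooled ensemble
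of one hundred runs, $3.5\times10^{-3}$, is appreciably larger. A stationary round
ring of the stated width cannot produce that value. Azimuthal inhomogeneity would
raise $\Drot$ through \eqref{eq:planar}. Incomplete equilibration and
time-discretization error are other possible causes. The published data do not let
us distinguish these, but recording $\lambda_1$ and $\lambda_2$ would test the
first.

\paragraph{Dependence on $N$.}
The reported size scan, with three realizations per size, compares with
\eqref{eq:main} as follows.
\begin{center}
\begin{tabular}{l|cccccc}
$N$ & 50 & 100 & 200 & 300 & 400 & 500\\ \hline
Measured $\Drot$ & 0.142 & 0.029 & 0.015 & 0.0036 & 0.0053 & 0.0024\\
$2T/(\gamma N)$ & 0.016 & 0.008 & 0.004 & 0.0027 & 0.0020 & 0.0016
\end{tabular}
\end{center}
Every entry respects the lower bound \eqref{eq:lower}. That bound also shows that
the fitted law $N^{-1.69}$ cannot persist at large $N$ in a stationary state.

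%==========================================================
\section{Discussion and Future Directions}
\label{sec:discussion}
%==========================================================

\subsection{Relation to the F2 effective theory}

\paragraph{Universality.}
In \cite{halperin}, $\Drot$ is the one model-dependent constant of the low-energy
theory. For thin rings it is in fact universal. The potential enters only through
the second moments of the density, so \eqref{eq:planar} applies to every Lipschitz
ring-forming potential, including the soft Coulomb and truncated logarithmic ones.
Equation~\eqref{eq:main} is the Einstein relation for a rigid hoop with rotational
friction $\gamma N/2$ about a diameter. It holds even though the particles may move
freely along the ring.

\paragraph{The small parameter.}
The Born-Oppenheimer argument expands in a ratio of relaxation times, which is hard
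to justify in a glass. Our error terms involve only the static defect $\av\xi$. By
\eqref{eq:sector}, all modes slower than $2D/N$ are rotation invariant, and so they
do not appear in the spectral decomposition of the director.

\subsection{Open questions}

Theorem~\ref{thm:collapse} does not decide whether one or two antipodal pairs are
selected at fixed low temperature. Deciding this would determine which case of
Theorem~\ref{thm:full}(b) occurs. Our temperature thresholds are not numerically
useful, and we do not know whether the uniform ring seen at $N=400$ is an
equilibrium state at intermediate temperature or a long-lived transient. All our
dynamical statements concern stationary motion, possibly inside a basin, so the
formation of the ring and its aging remain to be analyzed. Finally,
\eqref{eq:crofton} is special to the linear potential on a sphere. Dimension
reduction for other potentials and surfaces needs a different argument.

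%==========================================================
\section{Summary}
\label{sec:summary}
%==========================================================

\paragraph{(1) Dimension reduction.}
At low temperature the equilibrium density concentrates on at most two antipodal
pairs of points, and hence on a great circle.

\paragraph{(2) The sigma model and its constant.}
The director of a thin round ring follows the $\RP$ NLSM with
$\Drot=2T/(\gamma N)$. No gap or Markovian approximation is needed, and corrections
for finite width are bounded by static moments.

\paragraph{(3) Scaling with $N$.}
In the low-temperature phase, with no assumption on the density, the nematic
correlation time $\int_0^\infty C_Q\,dt$ lies between $\gamma N/(25T)$ and
$\gamma N/(6T)$.

%==========================================================
\appendix
\numberwithin{equation}{section}
\section{The Three-Replica Estimate}
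\label{app:replica}
%==========================================================

This appendix proves Proposition~\ref{prop:triple}. We show that moving a small
fraction of the sites into the empty class raises the constrained free energy by an
amount proportional to the inverse temperature.

\subsection{The variational formula}

Let $p=(p_1,\dots,p_4)$ be the fractions of sites in the four classes. The overlap
matrix of the triple is $\Sigma(p)=\sum_kp_k\tau_k\tau_k^T$. We have
$\tau_k\cdot\tau_k=3$, $\tau_j\cdot\tau_k=-1$ for $j\ne k$, and
$\sum_k\tau_k\tau_k^T=4I$. Since $\tau_k\cdot\Sigma(p)\tau_k=1+8p_k$, fixing $p$ is
equivalent to fixing $\Sigma(p)$. For an auxiliary inverse temperature $\beta$,
define
\[
F_\beta(p)=\lim_{\varrho\to0}\limsup_{N\to\infty}\frac1N\,
\E\log\sum_{|p(\sigma^1,\sigma^2,\sigma^3)-p|<\varrho}
\exp\Big(\beta\sum_{i=1}^3H(\sigma^i)\Big).
\]
The limit $e_*=\lim\E H_*/N$ exists \cite{gt}, and the standard bound on Gaussian
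maxima gives $e_*\le\sqrt{\log2}<1$. Consequently
\begin{equation}\label{eq:Fbounds}
F_\beta(p)\le3\log2+3\beta e_*,\qquad
F_\beta(p)-F_{\beta'}(p)\le3(\beta-\beta')\quad\text{for }\beta'\le\beta .
\end{equation}

A \emph{path} consists of numbers $0<m_0<\dots<m_{r-1}<1$ and symmetric $3\times3$
matrices $0=q_0\le q_1\le\dots\le q_r$. Put $\Delta_j=q_{j+1}-q_j$, and let $Z_j$ be
a centered Gaussian vector with covariance $\Delta_j$. For multipliers $b\in\R^4$,
define
\begin{gather*}
X_r(z)=\log\sum_{k=1}^42\cosh(\beta\tau_k\cdot z)\,e^{\beta b_k},\qquad
X_j(z)=\frac1{m_j}\log\E\,e^{m_jX_{j+1}(z+Z_j)},\\
\Theta=\sum_{j<r}m_j\big(\|q_{j+1}\|^2-\|q_j\|^2\big),\qquad
\cP_\beta(p)=X_0(0)-\beta\,b\cdot p-\frac{\beta^2}4\Theta ,
\end{gather*}
where $\|\cdot\|$ is the Frobenius norm. We use the following result of Panchenko
\cite[Theorem 2 and Lemma 2]{panchenko}, specialized to three Ising replicas:
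\begin{equation}\label{eq:parisi}
F_\beta(p)=\inf\big\{\cP_\beta(p):\ b\in\R^4,\ \text{paths with }q_r=\Sigma(p)\big\}.
\end{equation}
The multiplier in \cite{panchenko} is a quadratic form in the spin. It enters only
through its values $\beta b_k$ at the four $\tau_k$, and these values are arbitrary.

We also need the upper bound for a path with an arbitrary endpoint:
\begin{equation}\label{eq:guerra}
F_\beta(p)\le\cP_\beta(p)+\frac{\beta^2}4\|\Sigma(p)-q_r\|^2 .
\end{equation}
It follows from Guerra's interpolation \cite{guerra} in the form given in
\cite[Section 2]{panchenko}. For our Hamiltonian, the derivative of the
interpolating free energy computed there is
\[
\frac{\beta^2}4\,\E\Big\langle\|R_{1,1}-q_r\|^2
-\|R_{1,2}-q_{\alpha^1\wedge\alpha^2}\|^2\Big\rangle_t ,
\]
where $R_{1,1}$ is the self-overlap matrix, constrained to be near $\Sigma(p)$. The
condition $q_r=\Sigma(p)$ is used in that section only to discard the first term.
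Keeping the first term and dropping the second gives \eqref{eq:guerra}.

\subsection{The tilted field}

Put $W=\beta\sum_jm_j\tr\Delta_j$. Run the recursion from any smooth terminal
function $X_r$ with $|\nabla X_r|\le\beta\kappa$. Then every $X_j$ obeys the same
gradient bound. If $X_r$ depends on a parameter, differentiating the recursion gives
\begin{equation}\label{eq:tilt}
\partial X_0(0)=\E\,[\partial X_r(h)] .
\end{equation}
Here $h=h_r$ is the endpoint of a Markov chain with $h_0=0$. Its increment
$h_{j+1}-h_j$ has the law of $Z_j$ reweighted by $e^{m_jX_{j+1}(h_j+Z_j)}$.

We claim that $h$ can be realized as
\begin{equation}\label{eq:shift}
h=G+w,\qquad G\sim\mathcal N(0,q_r),\qquad|w|\le\kappa W .
\end{equation}
To see this, write each step as a Doob transform, as in the stochastic
representation of the Parisi functional \cite{ac}. With
$\psi(u,y)=\E\,e^{m_jX_{j+1}(y+\sqrt{1-u}\,Z_j)}$, the step is the time-one
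increment of
\[
dy=\Delta_j^{1/2}dB_u+\Delta_j\nabla\log\psi(u,y)\,du .
\]
Since $|\nabla\log\psi|\le m_j\beta\kappa$, the drift contributes at most
$m_j\beta\kappa\tr\Delta_j$. Summing over $j$ proves \eqref{eq:shift}.

\subsection{Proof of Proposition~\ref{prop:triple}}

Flipping one replica globally preserves its energy and permutes the classes. We may
therefore assume that the empty class is the fourth. Fix $p$ with $p_4=0$ and
$p_1,p_2,p_3\ge\delta$. Let $\beta\ge1$ and $0<\varepsilon\le1/2$, and put
\[
p'=(1-\varepsilon)p+\varepsilon(0,0,0,1),\qquad\Sigma=\Sigma(p),\qquad\Sigma'=\Sigma(p').
\]
Both matrices lie between $(\delta/2)I$ and $3I$, because they have trace three and
$\sum_{k\le3}\tau_k\tau_k^T=4I-\tau_4\tau_4^T\ge I$. Below, $C$ and $C_1$ depend only
on $\delta$.

By \eqref{eq:parisi}, there are a path with $q_r=\Sigma'$ and multipliers $b$ such
that
\begin{equation}\label{eq:near}
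\cP_\beta(p')\le F_\beta(p')+1 .
\end{equation}
Adding a constant to all $b_k$ does not change $\cP_\beta$, so we normalize
$\max_kb_k=0$. Then $X_0(0)\ge0$, and
\begin{equation}\label{eq:coercive}
\cP_\beta(p')\ge\beta\sum_kp_k'|b_k|-\frac{\beta^2}4\Theta .
\end{equation}
All $p'_k$ are positive. Hence for the chosen path the minimum over $b$ is attained,
and we take $b$ to be a minimizer.

\paragraph{1. Bounds that are uniform in $\beta$.}
Let $a=1+1/\beta$. Apply \eqref{eq:guerra} to $p'$ at inverse temperature
$\beta'=\beta/\sqrt a$, with matrices $aq_j$ and multipliers $\sqrt a\,b$. The first
two terms of $\cP$ are unchanged, and the third is multiplied by $a$. Using
\eqref{eq:near} and $\|\Sigma'\|^2\le9$, we get
\[
F_{\beta'}(p')\le F_\beta(p')+1-\frac{\beta\Theta}4+\frac94 .
\]
Since $\beta-\beta'\le1/2$, \eqref{eq:Fbounds} gives
$F_{\beta'}(p')\ge F_\beta(p')-3/2$. Hence $\beta\Theta\le19$.

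Summing by parts, with $m_{-1}=0$,
\[
\Theta=\sum_{j<r}(m_j-m_{j-1})\tr\big[(\Sigma'+q_j)(\Sigma'-q_j)\big]
\ge\frac\delta2\sum_{j<r}(m_j-m_{j-1})\tr(\Sigma'-q_j)=\frac{\delta W}{2\beta}.
\]
Also, \eqref{eq:Fbounds}, \eqref{eq:near} and \eqref{eq:coercive} give
$\sum_kp_k'|b_k|\le3\log2+3+1+19/4<11$. Since $p_k\le2p_k'$, we have shown that
\begin{equation}\label{eq:apriori}
W\le38/\delta,\qquad-b\cdot p\le22 .
\end{equation}

\paragraph{2. A rare class has a large negative multiplier.}
We show that for every $K>0$ there is $\varepsilon_0(K,\delta)>0$ such that
$\varepsilon<\varepsilon_0$ implies $b_4<-K$.

By \eqref{eq:tilt}, stationarity in $b_4$ reads
\[
\varepsilon=\E\,\pi_4(h),\qquad
\pi_4(z)=\frac{\cosh(\beta\tau_4\cdot z)\,e^{\beta b_4}}
{\sum_k\cosh(\beta\tau_k\cdot z)\,e^{\beta b_k}} .
\]
Suppose that $b_4\ge-K$. Whenever
\begin{equation}\label{eq:cone}
|\tau_4\cdot z|\ge\max_{k\le3}|\tau_k\cdot z|+K ,
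\end{equation}
the fourth term of the denominator is at least half of each of the others, so
$\pi_4(z)\ge1/7$. For $z=t\tau_4+y$ with $t>0$, condition \eqref{eq:cone} holds if
$2t-2\sqrt3|y|\ge K$.

By \eqref{eq:shift} with $\kappa=\sqrt3$ and \eqref{eq:apriori}, we have
$|h-G|\le w_0:=38\sqrt3/\delta$. Put $t=K/2+\sqrt3(1+w_0)$. Then $h$ satisfies
\eqref{eq:cone} whenever $|G-t\tau_4|\le1$. The covariance of $G$ lies between
$(\delta/2)I$ and $3I$, so this event has probability at least some
$\vartheta(K,\delta)>0$. Hence $\varepsilon\ge\vartheta/7$, and we can take
$\varepsilon_0=\vartheta/7$.

\paragraph{3. Transport of the path from $p'$ to $p$.}
Let $A=\Sigma^{1/2}(\Sigma')^{-1/2}$. The bounds on $\Sigma$ and $\Sigma'$ give
$\|A-I\|\le C\varepsilon$. The matrices $\tilde q_j=Aq_jA^T$, with the same $m_j$,
form a path ending at $\Sigma$. We use this path and the same $b$ in
\eqref{eq:parisi} for $p$, and compare the three terms of $\cP$.

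Changing the path in this way is equivalent to keeping it and replacing $X_r(z)$ by
$X_r(Az)$. Interpolate with the terminal functions $X_r(A_uz)$, where
$A_u=I+u(A-I)$ and $0\le u\le1$. Their gradients are at most $C\beta$, whatever $b$
is, and their $u$-derivatives are at most $C\beta\varepsilon|z|$. By
\eqref{eq:shift} and \eqref{eq:apriori}, $\E|h|\le C$ for every $u$. So
\eqref{eq:tilt} gives
\[
|\tilde X_0(0)-X_0(0)|\le C\beta\varepsilon .
\]
Next,
\[
\tilde\Theta-\Theta=\sum_jm_j\tr\Big[\Big(A^TA\,(q_{j+1}+q_j)\,A^TA-(q_{j+1}+q_j)\Big)\Delta_j\Big].
\]
The matrix multiplying $\Delta_j$ has norm at most $C\varepsilon$, and
$\Delta_j\ge0$. Hence
$\beta^2|\tilde\Theta-\Theta|\le C\beta\varepsilon W\le C\beta\varepsilon$.

Finally, the multiplier term changes by
\[
\beta\,b\cdot(p'-p)=\beta\varepsilon(b_4-b\cdot p)\le\beta\varepsilon(b_4+22).
\]
Collecting the terms and using \eqref{eq:near},
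\begin{equation}\label{eq:transport}
F_\beta(p)\le F_\beta(p')+1+\beta\varepsilon\,(C_1+b_4).
\end{equation}

\paragraph{4. Conclusion.}
Take $K=C_1+1$ in Step 2, and fix $\varepsilon<\min(\varepsilon_0,1/2)$. This
$\varepsilon$ depends only on $\delta$. By \eqref{eq:transport} and
\eqref{eq:Fbounds},
\[
\frac{F_\beta(p)}\beta\le3e_*-\varepsilon+\frac{1+3\log2}\beta .
\]
Fix $\beta$ so large that the right side is less than $3e_*-\varepsilon/2$. A
partition function is at least its largest term. Therefore $p$ has a neighborhood
on which, for large $N$, the expected maximum of $\sum_iH(\sigma^i)$ is at most
$(3e_*-\varepsilon/2)N$.

Finitely many such neighborhoods cover the compact set
$\{p_4=0,\ p_1,p_2,p_3\ge\delta\}$. Each of the corresponding maxima, and also
$H_*$, is an $O(\sqrt N)$-Lipschitz function of the standard Gaussian variables
$\sqrt N\phi_{nm}$. By Gaussian concentration, with high probability all of them are
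within $o(N)$ of their means. Proposition~\ref{prop:triple} follows with
$c_\delta=\varepsilon/4$. \qed

\end{document}
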